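\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\V}{\mathsf V}
\newcommand{\Tdyad}{\mathbb T}
\newcommand{\Rough}{\mathscr R}
\newcommand{\RM}{\mathfrak R}
\newcommand{\op}{\mathrm{op}}

\title{$p$-roughness and continuity of the $p$-energy\\ in mesh and phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cont's theorem that the $p$-roughness of a continuous path is equivalent to the cancellation of coarse-graining errors on mesoscopic dyadic blocks. The proof uses only the continuity of the discrete $p$-energy in the mesh and phase of the grid. It shows that the two moduli compared in the theorem are in fact equal. Partition invariance of $p$-th variation follows by Minkowski's inequality.

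The same description of the energy gives one proof of almost-sure roughness for Brownian motion, fractional Brownian motion and Rademacher Faber--Schauder series. It recovers the Brownian rate of convergence and gives a rate for every Hurst parameter.
\end{abstract}
MSC Classification: 26A45, 60G17, 60G22, 60H05

\tableofcontents

\section{Introduction}

In the pathwise calculus of F\"ollmer \cite{Follmer1981} and its higher-order version \cite{ContPerkowski2019}, the irregularity of a path $x\in C([0,T])$ enters through the limit
\[
[x]^p_\pi(t)=\lim_{n\to\infty}\sum_i|x(t^n_{i+1}\wedge t)-x(t^n_i\wedge t)|^p
\]
along a sequence of partitions $\pi_n=\{t^n_i\}$. Two sequences can give different limits for one path \cite{DavisOblojSiorpaes2018}. For Gaussian processes, however, all sufficiently fine deterministic sequences give the same almost-sure limit \cite{Dudley1973,MarcusRosen1992}. One would like a property of the path itself which accounts for this stability.

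For $p=2$, Cont and Das \cite{ContDas2023} proposed a cancellation condition which depends on the partitions being compared. Cont \cite{Cont2026} then introduced \emph{$p$-roughness}, for every $p>1$: the sums above are required to converge uniformly over all shifted uniform grids. The central result of that paper \cite[Proposition~3.4]{Cont2026} says that this property can be tested on the dyadic partitions and their regular coarsenings alone. It is followed there by a partition-invariance theorem and by almost-sure roughness theorems for random paths, which have since been applied to the estimation of roughness \cite{ContDas2026}.

\subsection{Overview}

The proofs in \cite{Cont2026} rest on a quantitative comparison of nearby grids. Points near $0$ and $T$ are deleted to equalize cardinalities, the remaining points are matched, and the error is estimated using an a priori bound on the energy \cite[Lemma~3.3]{Cont2026}. For the characterization, this is done at a dyadic level tuned to the mesh and to the modulus of continuity of the path.

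We show that the characterization needs no estimate of this kind. We keep the grid \emph{fixed} and let the dyadic level tend to infinity first. The grid is a limit of regular dyadic coarsenings, and its energy is the limit of their energies by continuity. This proves the following identity (Theorem~\ref{thm:char}), where \cite{Cont2026} has a pair of inequalities:
\[
\boxed{\;
\underbrace{\RM_{p,L}(x)}_{\text{mesoscopic coarse-graining error}}
\;=\;
\underbrace{\Omega^A_p(x;T/L)}_{\text{error over all shifted grids}}
\qquad A=[x]^p_{\Tdyad}.\;}
\]
The characterization is read off by letting $L\to\infty$. The argument also shows that its hypothesis of finite dyadic $p$-th variation is redundant (Remark~\ref{rem:redundant}).

Continuity becomes evident once a grid is written as an infinite lattice projected onto $[0,t]$. A point which leaves the interval then produces a zero increment and need not be deleted. This device also shortens the probabilistic proofs. The three separate arguments for \cite[Theorems~6.2, 6.5 and~6.11]{Cont2026} reduce to one union bound (Lemma~\ref{lem:uniform}) and two covariance computations. For fractional Brownian motion we obtain the rate $\delta^{H\wedge(1-H)}\sqrt{\log(1/\delta)}$; in \cite{Cont2026} a rate is given only for $H=1/2$.

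Several ingredients come from earlier work. The approximation of a grid by dyadic blocks, the perturbation argument for partition invariance, and the combination of concentration with a net of polynomial size are all in \cite{Cont2026}. So is the row-sum bound on the covariance for $H<1/2$, which we use for all $H$. Gaussian concentration for the $\ell^p$ norm of increments goes back to Marcus and Rosen \cite{MarcusRosen1992}. Centring such a norm at the root of its expected energy appears, for $p=2$, in \cite{BaudoinHairer2007,AzmoodehViitasaari2014}. Fluctuations of random-sign series along deterministic partitions are studied in \cite{DasSchied2026}. No result of these papers is used below. Apart from elementary facts, our only external inputs are Kolmogorov's continuity criterion and the concentration inequality \eqref{eq:median}, both confined to Section~\ref{sec:random}.

\subsection{Outline}

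Section~\ref{sec:variation} fixes notation and records the lattice formula for the energy. Section~\ref{sec:rough} proves the characterization of $p$-roughness, and Section~\ref{sec:invariance} proves partition invariance. Section~\ref{sec:random} treats random paths.

\section{$p$-th variation along shifted uniform grids}
\label{sec:variation}

\subsection{$p$-th variation along partitions}

Throughout, $p>1$, $T>0$, and $x\in C([0,T])$ has modulus of continuity $\omega_x$. For a sequence $u=(u_0\le\dots\le u_N)$ in $[0,T]$, with repetitions allowed, put
\[
\|x\|_u:=\Big(\sum_{i=0}^{N-1}|x(u_{i+1})-x(u_i)|^p\Big)^{1/p}.
\]
If $v$ is another such sequence with $N$ steps, Minkowski's inequality gives
\begin{equation}
\big|\,\|x\|_u-\|x\|_v\big|\le 2N^{1/p}\,\omega_x\big(\max_i|u_i-v_i|\big).
\label{eq:minkowski}
\end{equation}
The \emph{$p$-energy} along a partition $\lambda=\{u_i\}$ of $[0,T]$, stopped at $t$, is
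\[
\V^p_\lambda(x;t):=\sum_i|x(u_{i+1}\wedge t)-x(u_i\wedge t)|^p .
\]

\begin{definition}[Finite $p$-th variation \cite{ContPerkowski2019}]
Let $\lambda=(\lambda_n)$ be partitions with mesh $|\lambda_n|\to0$. We write $x\in V_p(\lambda)$ if the measures $\mu_n=\sum_i|x(u^n_{i+1})-x(u^n_i)|^p\delta_{u^n_i}$ converge weakly to a finite measure $\mu$ without atoms. We then set $[x]^p_\lambda(t):=\mu([0,t])$.
\end{definition}

The function $\V^p_{\lambda_n}(x;\cdot)$ is continuous, vanishes at $0$, and is within $\omega_x(|\lambda_n|)^p$ of the distribution function of $\mu_n$. By P\'olya's theorem on distribution functions with a continuous limit, we have the familiar criterion
\begin{equation}
x\in V_p(\lambda)\iff \V^p_{\lambda_n}(x;\cdot)\text{ converges uniformly on }[0,T],
\label{eq:stopped}
\end{equation}
and the limit is then $[x]^p_\lambda$.

\subsection{Continuity in mesh and phase}

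The shifted uniform grid with mesh $\ell>0$ and phase $a\in\R$ is
\[
\Pi(\ell,a):=\{0,T\}\cup\big((a+\ell\mathbb Z)\cap(0,T)\big).
\]
Let $\langle s\rangle_t:=(s\vee0)\wedge t$ denote the projection of $s\in\R$ onto $[0,t]$.

\begin{lemma}[Lattice formula]
\label{lem:lattice}
For $\ell>0$, $a\in\R$ and $t\in[0,T]$,
\begin{equation}
\V^p_{\Pi(\ell,a)}(x;t)=\sum_{k\in\mathbb Z}
\big|x(\langle a+(k+1)\ell\rangle_t)-x(\langle a+k\ell\rangle_t)\big|^p .
\label{eq:lattice}
\end{equation}
In particular, this quantity is continuous in $(\ell,a,t)$.
\end{lemma}

\begin{proof}
The points $\langle a+k\ell\rangle_t$ list the points of $\Pi(\ell,a)$ stopped at $t$, in order, with $0$ and $t$ repeated. Repetitions contribute nothing, which gives \eqref{eq:lattice}. Each term is continuous, and it vanishes unless $|k|\le1+(T+|a|)/\ell$. The sum is therefore locally finite.
\end{proof}

\section{$p$-roughness}
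\label{sec:rough}

\subsection{Definitions}

For $A\in C([0,T])$ and $\delta>0$, set
\[
\Omega^A_p(x;\delta):=\sup_{0\le a<\ell\le\delta}\ \sup_{t\in[0,T]}
\big|\V^p_{\Pi(\ell,a)}(x;t)-A(t)\big| .
\]

\begin{definition}[$p$-roughness \cite{Cont2026}]
The path $x$ is \emph{$p$-rough}, written $x\in\Rough_p([0,T])$, if $\Omega^A_p(x;\delta)\to0$ as $\delta\downarrow0$ for some continuous nondecreasing $A$ with $A(T)>A(0)=0$. This function is unique and is denoted by $[x]^p$.
\end{definition}

Fix any sequence of positive numbers $h_m\to0$. For integers $0\le r<b$, let
\[
\Tdyad_m:=\Pi(h_m,0),\qquad \Tdyad_m^{b,r}:=\Pi(bh_m,rh_m).
\]
The second grid groups the cells of the first into blocks of $b$, with offset $r$. The dyadic case is $h_m=T2^{-m}$, and the $q$-adic case is $h_m=Tq^{-m}$. For $L\ge2$, the \emph{roughness modulus} of \cite{Cont2026} is
\[
\RM_{p,L}(x):=\limsup_{m\to\infty}\
\sup_{\substack{L\le b\le T/(Lh_m)\\0\le r<b}}\ \sup_{t\in[0,T]}
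\big|\V^p_{\Tdyad_m^{b,r}}(x;t)-\V^p_{\Tdyad_m}(x;t)\big|\ \in[0,\infty].
\]

\subsection{Characterization by mesoscopic cancellation}

\begin{theorem}[Characterization of $p$-roughness]
\label{thm:char}
Let $p>1$ and $x\in C([0,T])$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x\in V_p(\Tdyad)$ and $A=[x]^p_{\Tdyad}$, then
\begin{equation}
\RM_{p,L}(x)=\Omega^A_p(x;T/L)\qquad\text{for every }L\ge2.
\label{eq:identity}
\end{equation}
\item $x\in\Rough_p([0,T])$ if and only if
\begin{equation}
x\in V_p(\Tdyad),\qquad[x]^p_{\Tdyad}(T)>0,\qquad\lim_{L\to\infty}\RM_{p,L}(x)=0 .
\label{eq:conditions}
\end{equation}
In that case $[x]^p=[x]^p_{\Tdyad}$. In particular, condition \eqref{eq:conditions} does not depend on the sequence $(h_m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $0\le a<\ell\le T/L$ and $t\in[0,T]$, and put
\[
b_m:=\lfloor\ell/h_m\rfloor,\qquad r_m:=\lfloor ab_m/\ell\rfloor .
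\]
For large $m$ we have $L\le b_m\le T/(Lh_m)$ and $0\le r_m<b_m$, so this pair occurs in the definition of $\RM_{p,L}$. Since $(b_mh_m,r_mh_m)\to(\ell,a)$, Lemma~\ref{lem:lattice} shows that the energy along $\Tdyad_m^{b_m,r_m}$ tends to the energy along $\Pi(\ell,a)$. Hence
\begin{equation}
\limsup_{m\to\infty}\big|\V^p_{\Pi(\ell,a)}(x;t)-\V^p_{\Tdyad_m}(x;t)\big|\le\RM_{p,L}(x).
\label{eq:key}
\end{equation}
The left side equals $|\V^p_{\Pi(\ell,a)}(x;t)-A(t)|$. Taking the supremum over $(\ell,a,t)$ gives $\Omega^A_p(x;T/L)\le\RM_{p,L}(x)$.

Conversely, every grid $\Tdyad^{b,r}_m$ in the definition of $\RM_{p,L}$ is a shifted uniform grid of mesh at most $T/L$, and $\V^p_{\Tdyad_m}(x;\cdot)\to A$ uniformly by \eqref{eq:stopped}. The triangle inequality gives $\RM_{p,L}(x)\le\Omega^A_p(x;T/L)$.

(ii) If $x$ is $p$-rough, then $x\in V_p(\Tdyad)$ and $[x]^p_{\Tdyad}=[x]^p$ by \eqref{eq:stopped}, because $\Tdyad_m=\Pi(h_m,0)$. Part (i) thus applies on either side of the equivalence, and it remains to let $L\to\infty$ in \eqref{eq:identity}.
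\end{proof}

Since $\Omega^A_p(x;\delta)$ is nondecreasing in $\delta$, identity \eqref{eq:identity} implies both inequalities of \cite[Proposition~3.4]{Cont2026},
\[
\lim_{\delta\downarrow0}\Omega^A_p(x;\delta)\le\RM_{p,L}(x)\le2\,\Omega^A_p(x;T/L).
\]
Theorem~\ref{thm:char} therefore contains that proposition in full, including its $q$-adic form.

\begin{remark}[Cancellation implies convergence]
\label{rem:redundant}
{\em The proof of \eqref{eq:key} uses only the continuity of $x$. Applying \eqref{eq:key} to two grids of mesh at most $T/L$ shows that their energies differ by at most $2\RM_{p,L}(x)$, uniformly in $t$. If $\RM_{p,L}(x)\to0$, the functions $\V^p_{\Tdyad_m}(x;\cdot)$ are thus uniformly Cauchy. So the first condition in \eqref{eq:conditions} follows from the third.}
\end{remark}

\section{Partition invariance of $p$-th variation}
\label{sec:invariance}

The next statement is \cite[Theorem~5.5]{Cont2026}.

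\begin{theorem}[Invariance under perturbation of uniform grids]
Let $x\in\Rough_p([0,T])$, and let $\widehat\pi_n=\Pi(\ell_n,a_n)$ with $0\le a_n<\ell_n\to0$. Let $\pi_n$ be a partition with the same number $N_n$ of cells as $\widehat\pi_n$, and let $\delta_n$ be the largest distance between corresponding points. If $\delta_n\to0$ and $N_n\omega_x(\delta_n)^p\to0$, then $x\in V_p(\pi)$ and $[x]^p_\pi=[x]^p$.
\end{theorem}

\begin{proof}
We have $|\pi_n|\le\ell_n+2\delta_n\to0$. Stopping at $t$ does not increase distances, so \eqref{eq:minkowski} gives
\[
\sup_t\big|\V^p_{\pi_n}(x;t)^{1/p}-\V^p_{\widehat\pi_n}(x;t)^{1/p}\big|
\le2\big(N_n\omega_x(\delta_n)^p\big)^{1/p}\longrightarrow0 .
\]
Since $\V^p_{\widehat\pi_n}(x;\cdot)$ converges uniformly to the bounded function $[x]^p$, so does $\V^p_{\pi_n}(x;\cdot)$. Now apply \eqref{eq:stopped}.
\end{proof}

\section{$p$-roughness of random paths}
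\label{sec:random}

\subsection{From one grid to all grids}

In this subsection $T=1$. An \emph{$n$-chain ending at $t$} is a deterministic sequence $0=u_0\le\dots\le u_{4n}=t\le1$ whose steps are at most $1/n$.

\begin{lemma}[Uniformity in mesh, phase and time]
\label{lem:uniform}
Let $X$ be a process on $[0,1]$ with almost surely $\alpha$-H\"older paths, for some $\alpha>0$. Suppose there are constants $\kappa,K>0$ and $\vartheta\in(0,1]$ such that
\begin{equation}
\Prob\Big(\big|\,\|X\|_u-(\kappa t)^{1/p}\big|>Kn^{-\vartheta}(1+z)\Big)\le4e^{-z^2/8}
\label{eq:onegrid}
\end{equation}
for all $n\ge2$, $z\ge0$, $t\in[0,1]$ and all $n$-chains $u$ ending at $t$. Then, almost surely, with $A(t)=\kappa t$,
\[
\Omega^A_p(X;\delta)=O\big(\delta^\vartheta\sqrt{\log(e/\delta)}\big)\qquad(\delta\downarrow0).
\]
\end{lemma}

\begin{proof}
For $\theta=(\ell,a,t)$ in the box $Q_n:=[\frac1{2n},\frac1n]\times[0,1]^2$, put
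\[
u(\theta):=\big(\langle a+k\ell\rangle_t\big)_{-2n\le k\le2n},\qquad
G(\theta):=\|X\|_{u(\theta)}-(\kappa t)^{1/p}.
\]
Since $a-2n\ell\le0$ and $a+2n\ell\ge1$, the sequence $u(\theta)$ is an $n$-chain ending at $t$, and $\|X\|^p_{u(\theta)}=\V^p_{\Pi(\ell,a)}(X;t)$ by \eqref{eq:lattice}.

Fix an integer $J\ge p$ with $\alpha(J-1)\ge2$, and cut each side of $Q_n$ into $n^J$ equal parts. Apply \eqref{eq:onegrid}, with $z^2=8(3J+2)\log n$, at the centres of the resulting $n^{3J}$ boxes. The exceptional probabilities add up to at most $4n^{-2}$. By Borel--Cantelli, the maximum of $|G|$ over the centres is almost surely $O(n^{-\vartheta}\sqrt{\log n})$.

If $\theta$ lies in the box with centre $\theta'$, the entries of $u(\theta)$ and $u(\theta')$ differ by at most $(2n+1)n^{-J}\le3n^{1-J}$. By \eqref{eq:minkowski} and the choice of $J$,
\[
|G(\theta)-G(\theta')|\le2(4n)^{1/p}\omega_X(3n^{1-J})+(\kappa n^{-J})^{1/p}=O(1/n).
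\]
Thus $\sup_{Q_n}|G|=O(n^{-\vartheta}\sqrt{\log n})$ almost surely. Since $y\mapsto y^p$ is Lipschitz on bounded sets, the same bound holds for $\sup_{Q_n}|\V^p_{\Pi(\ell,a)}(X;t)-\kappa t|$.

Finally, if $0\le a<\ell\le1/2$, then $(\ell,a,t)\in Q_n$ for $n=\lfloor1/\ell\rfloor$. The error at mesh $\ell$ is therefore $O(\ell^\vartheta\sqrt{\log(e/\ell)})$, uniformly in $a$ and $t$, and this bound is increasing in $\ell$ near $0$.
\end{proof}

To check \eqref{eq:onegrid} we use the classical concentration inequality for Gaussian and Rademacher series \cite[Lemma~3.1 and Theorem~4.7]{LedouxTalagrand1991}. Let $S=\sum_j\xi_jv_j$, where $v_j\in\R^N$, $\sum_j\|v_j\|_2^2<\infty$, and the $\xi_j$ are independent and either all standard normal or all uniform on $\{-1,1\}$. Let $\Gamma$ be the covariance matrix of $S$, let $M$ be a median of $\|S\|_p$, and let $p'$ be the conjugate exponent. If $\sigma>0$ and $w^\top\Gamma w\le\sigma^2$ whenever $\|w\|_{p'}\le1$, then
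\begin{equation}
\Prob\big(\big|\,\|S\|_p-M\big|>\sigma z\big)\le4e^{-z^2/8},\qquad z\ge0.
\label{eq:median}
\end{equation}
By H\"older's inequality, any $\sigma^2\ge N^{(2/p-1)_+}\|\Gamma\|_{\op}$ is admissible. Integrating \eqref{eq:median} shows that the $L^p$ norm of $\|S\|_p-M$ is at most $C_p\sigma$, where $C_p$ depends only on $p$. Hence $|(\E\|S\|_p^p)^{1/p}-M|\le C_p\sigma$, and
\begin{equation}
\Prob\Big(\big|\,\|S\|_p-(\E\|S\|_p^p)^{1/p}\big|>\sigma(C_p+z)\Big)\le4e^{-z^2/8}.
\label{eq:concentration}
\end{equation}

\subsection{Brownian motion and fractional Brownian motion}

Let $B$ be a fractional Brownian motion: a continuous centred Gaussian process with $B_0=0$ and $\E(B_t-B_s)^2=|t-s|^{2H}$.

\begin{theorem}[Roughness of fractional Brownian motion, with a rate]
\label{thm:fbm}
Let $H\in(0,1)$, $p=1/H$ and $\vartheta=H\wedge(1-H)$. Let $m_p=\E|Z|^p$ for $Z\sim N(0,1)$. Almost surely, $B\in\Rough_p([0,T])$ with $[B]^p(t)=A(t):=m_pt$, and, as $\delta\downarrow0$ and $L\to\infty$,
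\[
\Omega^A_p(B;\delta)=O\Big(T(\delta/T)^\vartheta\sqrt{\log(eT/\delta)}\Big),\qquad
\RM_{p,L}(B)=O\big(TL^{-\vartheta}\sqrt{\log(eL)}\big).
\]
\end{theorem}

\begin{proof}
By self-similarity we may take $T=1$. The paths are H\"older continuous by Kolmogorov's criterion. Let $u$ be an $n$-chain ending at $t$, let $S\in\R^{4n}$ be the Gaussian vector of increments of $B$ along $u$, and let $\Gamma$ be its covariance matrix. Since $Hp=1$,
\[
\E\|S\|_p^p=m_p\sum_i(u_{i+1}-u_i)=m_pt .
\]

Write $\varphi(y)=y^{2H}$ and $\rho=n^{-(2H\wedge1)}$, so that $\Gamma_{ii}\le\rho$. For $i<j$,
\[
2\Gamma_{ij}=\big[\varphi(u_{j+1}-u_i)-\varphi(u_j-u_i)\big]
-\big[\varphi(u_{j+1}-u_{i+1})-\varphi(u_j-u_{i+1})\big].
\]
As $\varphi$ is convex or concave, the off-diagonal entries are all nonnegative or all nonpositive. The row sums are
\[
s_i:=\sum_j\Gamma_{ij}=\E[S_iB_t]
=\tfrac12\big[\varphi(u_{i+1})-\varphi(u_i)\big]
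+\tfrac12\big[\varphi(t-u_i)-\varphi(t-u_{i+1})\big].
\]
They lie in $[0,2\rho]$, because $0\le\varphi(y+h)-\varphi(y)\le2h^{2H\wedge1}$ for $0\le y\le y+h\le1$. Since $\Gamma$ is symmetric,
\[
\|\Gamma\|_{\op}\le\max_i\sum_j|\Gamma_{ij}|
=\max_i\big(\Gamma_{ii}+|s_i-\Gamma_{ii}|\big)\le2\rho .
\]
Now $(4n)^{(2H-1)_+}\cdot2\rho\le8n^{-2\vartheta}$, so \eqref{eq:concentration} holds with $\sigma^2=8n^{-2\vartheta}$. This gives \eqref{eq:onegrid} with $\kappa=m_p$. Lemma~\ref{lem:uniform} yields the first bound, and \eqref{eq:identity} yields the second.
\end{proof}

Theorem~\ref{thm:fbm} contains \cite[Theorem~6.5]{Cont2026}. For $H=1/2$ the two rates are $\sqrt{T\delta\log(eT/\delta)}$ and $T\sqrt{\log(eL)/L}$, so it also contains \cite[Theorem~6.2]{Cont2026}.

\subsection{Faber--Schauder series with independent signs}

Let $\psi_{m,k}$, for $m\ge0$ and $0\le k<2^m$, be the $L^2$-normalized Haar functions on $[0,1]$, and let $e_{m,k}(t)=\int_0^t\psi_{m,k}$. The following is \cite[Theorem~6.11]{Cont2026}.

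\begin{theorem}[Quadratic roughness of random-sign series]
Let $Y=\sum_{m,k}\xi_{m,k}e_{m,k}$, with $\xi_{m,k}$ independent and uniform on $\{-1,1\}$. Let $X(t)=X(0)+\beta t+cY(t)$, where $\beta\in\R$ and $c\ne0$. Almost surely, $X\in\Rough_2([0,1])$ with $[X]^2(t)=A(t):=c^2t$, and
\[
\Omega^A_2(X;\delta)=O\big(\sqrt{\delta\log(e/\delta)}\big),\qquad
\RM_{2,L}(X)=O\big(\sqrt{\log(eL)/L}\big).
\]
\end{theorem}

\begin{proof}
The $m$-th level of $Y$ is bounded by $2^{-m/2}$ and is $2^{m/2}$-Lipschitz. Summing over $m$ shows that $Y$ is $\frac12$-H\"older.

Let $u$ be an $n$-chain ending at $t$, with steps $d_i$, so that $\sum_id_i^2\le1/n$. The vector of increments of $Y$ along $u$ is a Rademacher series. By Parseval's identity its covariance is $\Gamma=\operatorname{diag}(d)-dd^\top$. Hence
\[
\|\Gamma\|_{\op}\le1/n,\qquad
\big|(\E\|Y\|_u^2)^{1/2}-\sqrt t\,\big|
=\sqrt t-\Big(t-\sum_id_i^2\Big)^{1/2}\le n^{-1/2}.
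\]
Also, $\big|\,\|X\|_u-|c|\,\|Y\|_u\big|\le|\beta|n^{-1/2}$ by Minkowski's inequality. So \eqref{eq:concentration}, with $\sigma=n^{-1/2}$, gives \eqref{eq:onegrid} with $p=2$, $\kappa=c^2$ and $\vartheta=1/2$. Lemma~\ref{lem:uniform} and \eqref{eq:identity} complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AzmoodehViitasaari2014}
E.~Azmoodeh and L.~Viitasaari, \emph{A general approach to small deviation via concentration of measures}, arXiv:1407.3553 (2014).

\bibitem{BaudoinHairer2007}
F.~Baudoin and M.~Hairer, \emph{A version of H\"ormander's theorem for the fractional Brownian motion}, Probab. Theory Related Fields 139 (2007), 373--395.

\bibitem{Cont2026}
R.~Cont, \emph{$p$-roughness of paths and invariance of $p$-th variation}, arXiv:2609.18855 (2026).

\bibitem{ContDas2023}
R.~Cont and P.~Das, \emph{Quadratic variation and quadratic roughness}, Bernoulli 29 (2023), 496--522.

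\bibitem{ContDas2026}
R.~Cont and P.~Das, \emph{Measuring the roughness of a signal}, arXiv:2610.05457 (2026).

\bibitem{ContPerkowski2019}
R.~Cont and N.~Perkowski, \emph{Pathwise integration and change of variable formulas for continuous paths with arbitrary regularity}, Trans. Amer. Math. Soc. Ser.~B 6 (2019), 161--186.

\bibitem{DasSchied2026}
P.~Das and A.~Schied, \emph{Quadratic and $p$-th variation of random signed Takagi--Landsberg bridges}, arXiv:2609.21688 (2026).

\bibitem{DavisOblojSiorpaes2018}
M.~Davis, J.~Ob\l\'oj and P.~Siorpaes, \emph{Pathwise stochastic calculus with local times}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018), 1--21.

\bibitem{Dudley1973}
R.~M.~Dudley, \emph{Sample functions of the Gaussian process}, Ann. Probab. 1 (1973), 66--103.

\bibitem{Follmer1981}
H.~F\"ollmer, \emph{Calcul d'It\^o sans probabilit\'es}, S\'eminaire de Probabilit\'es XV, Lecture Notes in Math. 850, Springer, 1981, 143--150.

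\bibitem{LedouxTalagrand1991}
M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{MarcusRosen1992}
M.~B.~Marcus and J.~Rosen, \emph{$p$-variation of the local times of symmetric stable processes and of Gaussian processes with stationary increments}, Ann. Probab. 20 (1992), 1685--1713.

\end{thebibliography}
\end{document}
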